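\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm*}{Theorem}
\newtheorem{cor*}[thm*]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\X{\operatorname{X}}
\def\P{\mathbf P}
\def\T{\mathcal T}
\def\e{\varepsilon}
\def\f{\varphi}

\begin{document}

\title[Braids of random orbits]{On braids of random orbits and the entropy of area-preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth area-preserving diffeomorphism of a compact surface. The orbits of $n$ random points form a braid, which stretches loops at some exponential rate. Budi\v si\'c and Thiffeault conjectured that for ergodic, mixing systems this rate tends to the topological entropy as the number and the length of the orbits grow. We prove this for every ergodic $f$ of positive metric entropy. We also prove it for every $f$ when the length of the orbits is subexponential in $n$. It follows that the powers of a compactly supported area-preserving diffeomorphism of the disc with positive topological entropy grow almost linearly in every $L^p$-metric.
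\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Let $S$ be a compact connected oriented surface, possibly with boundary, and let $\mu$ be an area form of total area one. Let $f$ be a $C^\infty$ diffeomorphism of $S$ preserving $\mu$, and let $h$ be its topological entropy. Fix a Riemannian metric which is a product near the boundary. We denote by $\X_n$ the space of $n$-tuples of distinct interior points of $S$, where $n\geq4$, equipped with the measure $\mu^n$.

For $x\in\X_n$ and a loop $c$ in $S\setminus x$, let $|c|_x$ be the infimum of the lengths of the loops freely homotopic to $c$ in $S\setminus x$. Put
$$
\lambda(f;x):=\sup_{|c|_x>0}\frac{|f(c)|_{f(x)}}{|c|_x},
\qquad
E_{n,T}(x):=\frac1T\log\lambda(f^T;x).
$$
The number $\lambda(f;x)$ depends only on the isotopy class of $f$ relative to $x$. Thus, if $f$ is the time-one map of a flow, the \emph{braiding exponent} $E_{n,T}(x)$ is determined by the $n$ trajectories of $x$. Since $\lambda$ is submultiplicative and bounded by the Lipschitz constant, Kingman's theorem shows that $E_n:=\lim_{T\to\infty}E_{n,T}$ exists almost everywhere.

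Thiffeault \cite{Th} proposed to measure the entropy of a flow by the braid of a few randomly placed tracers. On the basis of numerical experiments, Budi\v si\'c and Thiffeault \cite{BT} conjectured that for a general class of ergodic, mixing systems the braiding exponents approach $h$ from below as $n$ and $T$ increase. Our main result confirms this.

\begin{thm*}\label{T:main}
Suppose that $\mu$ is ergodic and has positive metric entropy. For every $\eta>0$ there is $N$ such that
\begin{equation}\label{eq:main}
\mu^n\{x\,:\,|E_{n,T}(x)-h|>\eta\}<\eta
\end{equation}
whenever $n\geq N$ and $T\geq N\log n$. Moreover, $E_n\leq h$ almost everywhere, and $E_n\to h$ in probability as $n\to\infty$.
\end{thm*}

If the orbits are not too long, no dynamical hypothesis is needed.

\begin{thm*}\label{T:all}
For every $f$ and every $\eta>0$ there is $N$ such that \eqref{eq:main} holds whenever $n\geq N$ and $N\log n\leq T\leq e^{n/N}$.
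\end{thm*}

\begin{cor*}\label{C:Lp}
Let $f$ be a compactly supported area-preserving diffeomorphism of the open disc with positive topological entropy, and let $p\geq1$. There is $c>0$ such that the $L^p$-distance from the identity to $f^T$ is at least $cT/(\log T)^2$ for all large $T$.
\end{cor*}

\subsection{Remarks}
\hfill
\begin{enumerate}
\item
The limit is the topological entropy, although the points are sampled with respect to the area. The entropy $h$ may be carried by a set of area zero, which contains none of the sampled orbits.

\item
The corresponding statement for suitably chosen \emph{periodic} orbits is known. It rests on Katok's horseshoes \cite{K}; see Franks--Handel \cite{FH} and Alves--Meiwes \cite{AM}. There the orbits are selected inside a horseshoe, so the method says nothing about typical points.

\item
Asymptotic invariants of the braids of typical orbits were introduced by Gambaudo and P\'ecou \cite{GP}. Brandenbursky and Marcinkowski \cite{BM} bounded $h$ from below by Gambaudo--Ghys quasi-morphisms, up to a multiplicative constant. Homogeneous quasi-morphisms vanish on maps conjugate to their inverses, so they cannot give a sharp bound in general. Recently Brandenbursky \cite{B} used two-cochains to detect positive entropy and $L^p$-undistortion for certain such maps. Corollary \ref{C:Lp} loses a logarithmic factor, but it applies to every map of positive entropy.

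\item
We measure loops by pulling them tight, as in \cite{RSSM}, whereas \cite{BT} uses loop coordinates. The limit $E_n$ is the same; see Section \ref{S:comments}. That section also describes the case which we leave open.
\end{enumerate}

\subsection{Comments on the proof of Theorem \ref{T:main}}

Our setting resembles that of Brandenbursky and K\k{e}dra \cite{BK}, which builds on Gambaudo and Ghys \cite{GG}. There one follows $n$ independent points, evaluates on their braid an almost additive function with a Lipschitz bound, and averages over $\X_n$. Exceptional configurations then contribute only in proportion to their measure. In \cite{BK} this is applied to autonomous maps, whose typical braids are very simple. We show that the typical braids of a chaotic map are as complicated as possible.

While the $n$ points are well spread over the surface, tight curves move almost as material curves do (Section \ref{S:straight}). A tight curve crossing a horseshoe then grows at a rate close to $h$. This gives Theorem \ref{T:all}.

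If $n$ is fixed and $T\to\infty$, the points may fail to be well spread for a positive proportion of the time. After such a failure the braid could undo everything it has built. To exclude this we take two arcs issuing from one of the points, an arc $a$ chosen at time $0$ and an arc $b$ chosen at time $T$. Positive metric entropy implies that at most times $a$ crosses the horseshoe horizontally and $b$ crosses it vertically (Section \ref{SS:arcs}). Each good block of time then marks an interval of $b$, along which the number of intersections with $a$ is multiplied by a large factor (Section \ref{SS:block}).

Finally, we count disjoint marked intervals, as Brooks \cite{Br} counts disjoint subwords. This count is loosely analogous to a quasi-morphism. A good block increases it by one, and a bad block decreases it by an amount bounded independently of $n$. The use of initial segments of two arcs is inspired by the unicorn paths of \cite{HPW}.

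\section{The straightening construction}\label{S:straight}

In this section we assume that $h>0$ and fix $\eta\in(0,h)$.

\subsection{A horseshoe}

By Katok's theorem (\cite{K} and \cite[Section S.5]{KH}), there are $k_0$ and a locally maximal hyperbolic set in the interior of $S$ on which $F=f^{k_0}$ is conjugate to the full shift on $m_0$ symbols, with $\log m_0>k_0(h-\eta)$. Let $o$ be a fixed point in this set. Take a small chart $[-3,3]^2$ whose horizontal and vertical axes are the local unstable and stable manifolds of $o$.

A path is \emph{horizontal} if it lies in $[-2,2]\times[-1,1]$ and joins the left and right sides of this rectangle. It is \emph{strictly horizontal} if it does the same in $[-3,3]\times[-\frac12,\frac12]$. \emph{Vertical} and \emph{strictly vertical} paths are defined by exchanging the coordinates. Subpaths are called disjoint if their parameter intervals have disjoint interiors.

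\begin{lem}\label{L:horse}
There are pairwise disjoint open discs $R_1,R_2,\ldots$ of area less than $\frac14$ and nonempty open sets $U_i\subset R_i$ with the following property. Given finitely many indices $i$, for every sufficiently large multiple $k$ of $k_0$ there is an integer $m\geq\max\{2,e^{k(h-\eta)}\}$ such that $g:=f^k$ satisfies:
\begin{enumerate}
\item If $c$ is horizontal, then $g(c)$ has $m$ disjoint strictly horizontal subpaths. If $c$ is vertical, then $g^{-1}(c)$ has $m$ disjoint strictly vertical subpaths.
\item If a path $c$ starts in $U_i$ and leaves $R_i$, then $g(c)$ has two disjoint strictly horizontal subpaths or $g^{-1}(c)$ has two disjoint strictly vertical subpaths.
\end{enumerate}
\end{lem}

\begin{proof}
The first item is the usual geometric description of a horseshoe. Fix a large $j_0$, and consider the $m_0^{j-2j_0}$ points whose itinerary agrees with that of $o$ outside $[j_0,j-j_0)$. By the graph transform, their local stable manifolds lie in pairwise disjoint thin strips which cross the chart vertically near the axis. The map $F^j$ takes them onto thin strips which cross the chart horizontally near the axis. A horizontal path crosses each of the former strips. The same applies to $F^{-1}$.

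Near $o$, each of $W^s(o)$ and $W^u(o)$ contains infinitely many local leaves. Hence there are infinitely many disjoint small quadrilaterals, each bounded by two arcs of $W^s(o)$ and two arcs of $W^u(o)$. Choose topological coordinates near the $i$-th one in which it is $[-1,1]^2$ and the prolongations of its sides are straight. Put $U_i=(-\frac12,\frac12)^2$ and $R_i=(-2,2)^2$.

A path from $U_i$ to the complement of $R_i$ crosses one of four fixed rectangles, each having a prolonged side as its core. If the core is stable, the inclination lemma shows that a fixed iterate of $F$ takes the path to one with a horizontal subpath. If the core is unstable, a fixed iterate of $F^{-1}$ produces a vertical subpath. Now apply the first item.
\end{proof}

We will use only two of the discs, which we number $R_1$ and $R_2$.

Let $\omega$ be an embedded arc with two disjoint strictly horizontal subarcs. We call it \emph{$\e$-stable} if the following holds: every path in the $2\e$-neighbourhood of $\omega$, whose ends are $2\e$-close to the respective ends of $\omega$, has two disjoint horizontal subpaths. Every such arc is $\e$-stable for all small $\e$. Indeed, a thin neighbourhood retracts onto $\omega$ by a map moving points very little.

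\subsection{Tight curves follow pseudo-orbits}

Collapse each boundary circle of $S$ to a point. We obtain a closed surface $\Sigma$ with a finite set $Z$ of new points and the quotient metric $d$. The map $g$ induces a homeomorphism of $\Sigma$. Lengths of paths are always measured in $S$.

Fix $x\in\X_n$ and $\e>0$. The \emph{marked points at time $t$} are the points of $g^t(x)\cup Z$. The time $t\in\mathbf Z$ is \emph{dense} if:
\begin{itemize}
\item the marked points are the vertices of a topological triangulation $\T_t$ of $\Sigma$ whose triangles have diameter at most $\e$;
\item each of $R_1,R_2$ contains fewer than half of the marked points.
\end{itemize}
The first condition holds as soon as there is a marked point close to each vertex of a fixed fine triangulation: move these vertices and subdivide. Since $g$ preserves $\mu$, there are constants $C,c>0$, independent of $t$ and $n$, with
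\begin{equation}\label{eq:dense}
\mu^n\{x\,:\,t\text{ is not dense}\}\leq Ce^{-cn}.
\end{equation}

Equip $X:=\Sigma\setminus(x\cup Z)$ with a complete hyperbolic metric of finite area. An ideal triangulation of $X$ is isotopic to a geodesic one. So for each dense $t$ there is a homeomorphism $\f_t$ of $\Sigma$, isotopic to $g^t$ relative to $x\cup Z$, such that the edges of $\f_t^{-1}(\T_t)$ are geodesics of $X$. All choices here and below are made measurably.

Let $c$ be a path which joins two marked points at time $t$ and otherwise avoids them. We say that $c$ \emph{represents at time $t$} the geodesic homotopic to $g^{-t}(c)$.

\begin{lem}\label{L:near}
Let $t$ be dense. Let $\Delta$ be an ideal triangle or a geodesic in the universal cover of $X$, with vertices at cusps. If its sides are represented at time $t$ by paths $c_i$, then $\f_t$ maps the projection of $\Delta$ into the $\e$-neighbourhood of $\bigcup c_i$.
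\end{lem}

\begin{proof}
Each point of $\Delta$ lies in a lifted triangle $\Delta'$ of $\f_t^{-1}(\T_t)$ which either shares a side with $\Delta$, or has an edge crossing a side of $\Delta$. In the first case $\f_t(\Delta')$ contains an endpoint of some $c_i$. In the second case the edge separates the ends of a lift of some $\f_t^{-1}(c_i)$, and so it meets this lift. In both cases $\f_t(\Delta')$ meets $\bigcup c_i$, and its diameter is at most $\e$.
\end{proof}

Suppose that $t$ and $t\pm1$ are dense. The images under $g^{\pm1}$ of the edges of $\T_t$ represent the edges of $\f_t^{-1}(\T_t)$ at time $t\pm1$. Lemma \ref{L:near} therefore gives
\begin{equation}\label{eq:pseudo}
d\bigl(\f_{t\pm1}(q),\,g^{\pm1}\f_t(q)\bigr)\leq\e'\qquad\text{for all }q\in\Sigma,
\end{equation}
where $\e'$ depends only on $g$ and $\e$, and tends to zero with $\e$.

For a path $\gamma$ in $X$, possibly ending at cusps, and a dense time $t$, let $H_t(\gamma)$ be the maximal number of disjoint horizontal subpaths of $\f_t(\gamma)$. Define $V_t(\gamma)$ in the same way with vertical subpaths.

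\begin{cor}\label{C:rules}
If $\e$ is small enough, the following hold whenever all the times involved are dense.
\begin{enumerate}
\item $H_{t+1}(\gamma)\geq mH_t(\gamma)$ and $V_{t-1}(\gamma)\geq mV_t(\gamma)$.
\item If $\f_t(\gamma)$ starts in $U_i$ and leaves $R_i$, then $H_{t+1}(\gamma)\geq2$ or $V_{t-1}(\gamma)\geq2$.
\item Let $\gamma$ be an embedded arc. If $V_t(\gamma')\geq1$, then $|\gamma\cap\gamma'|\geq H_t(\gamma)$. Moreover, $H_t(\gamma)$ and $V_t(\gamma)$ are not both positive.
\end{enumerate}
\end{cor}

\begin{proof}
The first two items follow from Lemma \ref{L:horse} and \eqref{eq:pseudo}. For the third, note that a horizontal and a vertical path always meet, and that neither contains an endpoint of the other. The latter fact shows that two such subarcs of an embedded arc could not overlap. They would then be disjoint sets, which is impossible.
\end{proof}

Given a geodesic $a$ joining two cusps, let $c_a$ be the loop which follows $a$, turns once around its end, returns along $a$, and turns once around its beginning.

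\begin{lem}\label{L:length}
There is $d_0>0$, depending only on the chart, such that the following hold for small $\e$ and every dense $t$.
\begin{enumerate}
\item Let $\hat y,\hat p_1,\hat p_2$ be cusps in the universal cover of $X$, and let $\gamma$ be a geodesic ray from $\hat y$ to a point of the geodesic $\hat p_1\hat p_2$. If both geodesics $\hat y\hat p_i$ are represented at time $t$ by paths of length at most $l$, then $d_0H_t(\gamma)\leq l$.
\item $|g^t(c_a)|_{g^t(x)}\geq d_0H_t(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first and last edges of $\T_t$ crossed by a horizontal path are at distance at least some $d_0>0$. So any path which crosses, in the same order, all the edges crossed by $\f_t(\gamma)$ has length at least $d_0H_t(\gamma)$.

In the first item, the last lifted edge crossed by $\gamma$ separates $\hat y$ from one of the $\hat p_i$. Hence so do all the previous ones, and a path from $\hat y$ to $\hat p_i$ crosses them in order.

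For the second item, consider the tree dual to the lifted triangulation. The loop $c_a$ is a product of two parabolic elements fixing the ends of a lift of $a$. If $H_t(a)>0$, their axes in the tree are disjoint and are joined by the segment dual to the edges crossed by this lift. One period of the axis of the product contains that segment. Hence every loop homotopic to $c_a$ crosses these edges in order.
\end{proof}

\section{Proofs}

\subsection{The upper bound}\label{SS:upper}

Let $r_0>0$ be such that all balls of radius at most $r_0$ in $S$ are convex discs. Let $Y_T$ be the supremum of the lengths of $f^T(\sigma)$ over the geodesic segments $\sigma$ of length at most $r_0$. These segments form a $C^\infty$-bounded family, so Yomdin's theorem \cite{Y,Gr} gives
$$\limsup_{T\to\infty}\frac1T\log Y_T\leq h.$$
Let $r(x)$ be the minimum of $r_0$ and of the distances between the points of $x$.

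\begin{lem}\label{L:upper}
There is $c>0$ such that $c\,r(f^T(x))\leq\lambda(f^T;x)\leq16Y_T/r(x)$.
\end{lem}

\begin{proof}
Write $r=r(x)$. A path of length at most $r/4$ lies in a convex disc containing at most one point of $x$. In particular, a loop with $|c|_x<r/4$ is trivial or winds around a single point, and $|c|_x=0$.

A loop of length $l\geq r/4$ can be cut into at most $8l/r$ such paths. Each of them is homotopic in $S\setminus x$, relative to its ends, to at most two geodesic segments joined by an arbitrarily short path near a point of $x$. This proves the upper bound. For the lower bound, take a loop of bounded length enclosing exactly two of the points. Its image has length at least $r(f^T(x))/4$.
\end{proof}

It follows that $E_n\leq h$ almost everywhere. Since $\mu^n\{r<n^{-2}\}\to0$, we also get the upper bounds in Theorems \ref{T:main} and \ref{T:all}, and the whole of Theorem \ref{T:all} when $h=0$. It remains to prove the lower bounds when $h>0$.

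\subsection{Proof of Theorem \ref{T:all}}\label{SS:all}

Fix $k$ as in Lemma \ref{L:horse}. Fix a piecewise geodesic arc $\omega$ with two disjoint strictly horizontal subarcs, and a small $\e$ for which it is $\e$-stable. Let $\tau=\lfloor T/k\rfloor$. If $T\leq e^{n/N}$ and $N$ is large, then by \eqref{eq:dense} all the times $0,\ldots,\tau$ are dense with probability greater than $1-\eta/2$.

In that case, join the ends of $\omega$ to points of $x$ by geodesic segments of length at most $\e$. Almost surely the resulting path avoids the other marked points. Let $a$ be the geodesic which it represents at time $0$. Then $H_0(a)\geq1$ by Lemma \ref{L:near}, and so $H_\tau(a)\geq m^\tau$. Lemma \ref{L:length} gives
\begin{equation}\label{eq:loop}
|f^T(c_a)|_{f^T(x)}\geq c\,e^{(h-\eta)T},
\end{equation}
with $c>0$ independent of $n$ and $T$. Since $|c_a|_x$ is bounded and $\eta$ is arbitrary, the theorem follows.
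\qed

\subsection{Two arcs issuing from a typical point}\label{SS:arcs}

From now on $\mu$ is ergodic with positive metric entropy. By Ruelle's inequality its Lyapunov exponents are nonzero. We use the following two results, applied to an extension of $f$ to a closed surface if $S$ has boundary.
\begin{itemize}
\item (Pesin \cite{P}; see also \cite{L}.) Up to a null set, $S$ is a disjoint union of $q$ sets permuted cyclically by $f$, on each of which $f^q$ is Bernoulli.
\item (Ledrappier--Young \cite[Section 3.1 and Theorem B]{LY}.) A smooth diffeomorphism $g$ with an ergodic hyperbolic measure admits a measurable partition $\xi$ with the following properties. Each atom lies in a compact arc of an unstable manifold, $g^{-1}\xi$ refines $\xi$, and $\bigwedge_{j\geq0}g^j\xi$ is the Pinsker partition.
\end{itemize}
One of Pesin's sets, say $\Omega$, meets two of the sets $U_i$ in positive measure. We number these $U_1,U_2$. Let $\nu$ be the normalized restriction of $\mu$ to $\Omega$, and put $\theta=\frac18\min_i\nu(U_i)$.

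Let $\mathcal U$ be the partition of $\Omega$ given by $U_1$, $U_2$ and their complement. Its tail under $f^q$ is trivial. We may therefore fix a multiple $k$ of $qk_0$ so large that Lemma \ref{L:horse} holds and, for $g=f^k$,
\begin{equation}\label{eq:K}
\nu\Bigl(U_i\,\Big|\bigvee_{j\geq1}g^j\mathcal U\Bigr)\geq4\theta\qquad(i=1,2)
\end{equation}
on a set $W$ with $\nu(W)>\frac34$. Let $L\geq2$ be a Lipschitz constant of $g^{\pm1}$.

We write $x=(y,x_2,\ldots,x_n)$ and use the probability $\P=\nu\times\mu^{n-1}$. The estimate \eqref{eq:dense} also holds for $\P$. It suffices to prove the lower bound for $\P$. Indeed, $E_{n,T}$ is a symmetric function, and the symmetrization of $\P$ has density $q|x\cap\Omega|/n$ with respect to $\mu^n$. This density tends to $1$ in probability.

The next lemma says that an arc cannot be pulled back along $\omega$ from both ends.

\begin{lem}\label{L:slit}
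Let $Q\subset\Sigma$ be finite and $z\in Q$. Let $\omega$ be an embedded arc from $y$ to $y'$, disjoint from $Q$. Let $a'$ be an embedded arc from $y'$ to $z$ meeting $\omega\cup Q$ only at its ends, and put $a=\omega\cup a'$. Let $e$ be an embedded arc with ends in $Q\setminus\{z\}$, otherwise disjoint from $Q$, which meets $\omega$ in a single transverse crossing. Then the following statement, or its analogue for $y'$ and $a'$, is true:

In the universal cover of $\Sigma\setminus(Q\cup\{y\})$, let $\hat\omega$ be a lift of $\omega$, starting at a cusp $\hat y$, and let $\hat e$ be the lift of $e$ which it crosses. Then $\hat e$ separates the ends of some lift of $a$ starting at $\hat y$.
\end{lem}

\begin{proof}
Let $D$ be a thin closed disc around $\omega$, which $e$ cuts along one arc $e_0$ into halves $D_y$ and $D_{y'}$. The part of $a'$ outside $D$ is an arc from $\partial D$ to $z$. Isotope it outside $D$ and relative to $Q$, letting its end slide along $\partial D$, to an arc $A$ with the fewest possible crossings with $e$.

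Suppose that $A$ starts on $D_{y'}$; the other case gives the analogue for $y'$. Join $y$ to $A$ by an arc $A_0\subset D$ crossing $e_0$ once. Then $A_0\cup A$ is isotopic to $a$ relative to $Q\cup\{y\}$. By the bigon criterion \cite[Section 1.2]{FM}, it is enough to show that $A_0\cup A$ and $e$ bound no bigon free of points of $Q\cup\{y\}$. For then their lifts meet at most once.

Consider an innermost such bigon. If it misses $D$, it contradicts the minimality of $A$. Its interior cannot meet $D_y$, because $D_y\setminus(A_0\cup e_0)$ is connected and has $y$ in its closure. So it contains one of the two components of $D_{y'}\setminus(A_0\cup e_0)$, and it has a corner at $A_0\cap e_0$. The rest of the bigon is a triangle with sides on $A$, $e$ and $\partial D$. Sliding $A$ across this triangle removes a crossing, which is again a contradiction.
\end{proof}

\begin{prop}\label{P:arcs}
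For every $\delta>0$ there are $t_0,C_0,C_1$ and an arbitrarily small $\e>0$ with the following property. For all large $n$ and all $\tau$, one can assign to almost every $x$ two embedded geodesic arcs $a,b$ of $X$, each joining the cusp $y$ to another cusp, such that each of the events below has probability at least $1-\delta$.
\begin{enumerate}
\item The arc $a$ is represented at time $0$ by a path of length at most $C_0$.
\item The event $A_t$, for any given $t\geq t_0$: the time $t$ is dense, and $a$ has an initial segment $\alpha_t$ with
$$H_t(\alpha_t)\geq2,\qquad H_s(\alpha_t)\leq C_1L^{|s-t|}\quad\text{for all dense }s.$$
\item The event $B_t$, for any given $t\leq\tau-t_0$: the time $t$ is dense and $V_t(b)\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $a$. The arc $b$ is obtained by applying the same construction to $g^{-1}$ and the configuration $g^\tau(x)$.

\emph{The arc.} Let $\xi$ be the partition of Ledrappier and Young for $(g,\nu)$. For each atom choose a compact unstable arc $I$ containing it, and an endpoint of $I$. Almost surely $I$ contains none of $x_2,\ldots,x_n$. Join the endpoint to $x_2$ by an embedded arc which otherwise avoids $I$ and these points, and which depends only on $I$ and $x_2,\ldots,x_n$. Its length can be taken less than $|I|+\operatorname{diam}S+1$.

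Let $a$ be the geodesic represented at time $0$ by the path which runs from $y$ along $I$ to the chosen endpoint, and then along this arc. The first item holds for large $C_0$. Note that if $y$ and $y'$ lie in the same atom, then one of the two resulting paths is the union of the other with the unstable arc between $y$ and $y'$.

\emph{Two independent futures.} Let $Y,Y'$ have law $\nu$ and be conditionally independent and identically distributed given $g^{t_0}\xi$. Almost surely they are joined by an unstable arc $\omega$. Since $g$ is Bernoulli, its Pinsker partition is trivial. By the reverse martingale theorem, the law of $(Y,Y')$ converges to $\nu\times\nu$ on product sets as $t_0\to\infty$. The measure $\nu\times\nu$ is ergodic. Hence for large $t_0$, with probability greater than $1-\delta^2/2$, there is $j\geq2$ with $g^{-j}(Y)\in U_1$ and $g^{-j}(Y')\in U_2$.

In that case $g^{-j}(\omega)$ starts in $U_1$ and leaves $R_1$. No backward image of $\omega$ has a vertical subpath, since otherwise all further backward images would have one, whereas they shrink to points. By Lemma \ref{L:horse}, $\omega$ has at least four disjoint strictly horizontal subarcs. So some point $w$ cuts $\omega$ into arcs $\omega_Y$ and $\omega_{Y'}$, each containing two of them.

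Choose $C_0$ large, then $\e$ small, and then $n$ large. Let $t\geq t_0$, and let $x_2,\ldots,x_n$ be independent of $(Y,Y')$. With probability greater than $1-\delta^2$, uniformly in $t$, all of the following hold:
\begin{itemize}
\item $\omega$ has length at most $C_0$, and both $\omega_Y$ and $\omega_{Y'}$ are $\e$-stable;
\item two of the points $g^t(x_3),\ldots,g^t(x_n)$ are joined by an arc $e$ of length at most $\e$, which avoids the other marked points and meets $\omega$ only in a transverse crossing at $w$;
\item the time $t$ is dense for both configurations $(y,x_2,\ldots,x_n)$ and $(y',x_2,\ldots,x_n)$, where $y=g^{-t}(Y)$ and $y'=g^{-t}(Y')$.
\end{itemize}

\emph{One of the futures is good.} We claim that $A_t$ then holds for one of the two configurations. As $t\geq t_0$, the points $y$ and $y'$ lie in the same atom of $\xi$. So Lemma \ref{L:slit} applies to the images under $g^t$ of their two paths. Suppose that its conclusion holds for $Y$, and consider the configuration containing $y$.

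The lift $\hat e$ determines a geodesic $\hat p_1\hat p_2$ which is crossed by a lift of $a$ issuing from $\hat y$. Let $\alpha_t$ be the segment of $a$ from $y$ to this crossing. It lies in the ideal triangle $\hat y\hat p_1\hat p_2$. At time $t$ the sides of this triangle are represented by $e$ and by the two paths consisting of $\omega_Y$ and one half of $e$.

By Lemma \ref{L:near}, the path $\f_t(\alpha_t)$ lies in the $2\e$-neighbourhood of $\omega_Y$, starts at $Y$, and ends $2\e$-close to $w$. Thus $H_t(\alpha_t)\geq2$. At time $s$ the sides $\hat y\hat p_i$ are represented by paths of length at most $(C_0+1)L^{|s-t|}$. Lemma \ref{L:length} gives the bound on $H_s(\alpha_t)$, with $C_1=(C_0+1)/d_0$. This proves the claim.

Let $\rho$ be the conditional probability that $A_t$ fails, given $x_2,\ldots,x_n$ and the atom of $g^{t_0}\xi$ containing $Y$. By the claim and conditional independence, the mean of $\rho^2$ is less than $\delta^2$. Hence the mean of $\rho$ is less than $\delta$.
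\end{proof}

\subsection{Growth across a regular block}\label{SS:block}

Fix $\delta\in(0,\frac14)$ and the data of Proposition \ref{P:arcs}. Put
$$
u=\lceil4\theta^{-2}\log n\rceil,\qquad \ell=\lceil(u+2)/\delta\rceil,\qquad G=m^{(1-2\delta)\ell}.
$$
We identify a marked point at time $0$ with its orbit.

\begin{defn}
A time $v$ is \emph{usable} if $A_{v-1}$ and $B_{v+1}$ hold. A time $t$ is \emph{regular} if:
\begin{enumerate}
\item $A_t$ and $B_t$ hold, and all the times in $[t,t+\ell]$ are dense;
\item for every marked point $z\neq y$ there are a usable $v\in[t+2,t+u+1]$ and $i\in\{1,2\}$ such that $g^v(y)\in U_i$ and $g^v(z)\notin R_i$.
\end{enumerate}
\end{defn}

\begin{lem}\label{L:prob}
If $n$ is large and $\ell\leq t\leq\tau-2\ell$, then $t$ is regular with probability at least $1-5\delta/\theta$.
\end{lem}

\begin{proof}
By Proposition \ref{P:arcs} and \eqref{eq:dense}, the first condition fails with probability at most $2\delta+o(1)$ as $n\to\infty$. By Markov's inequality, the probability that at least $\theta u$ of the $u$ times $v$ are unusable is at most $2\delta/\theta$.

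By the ergodic theorem, with probability $1-o(1)$ we have $g^v(y)\in W$ for at least half of these times. Condition on $x_2,\ldots,x_n$ and fix a marked point $z\neq y$. For each $v$ choose $i(v)$ with $g^v(z)\notin R_{i(v)}$. By \eqref{eq:K}, whenever $g^v(y)\in W$, the event $g^v(y)\in U_{i(v)}$ has conditional probability at least $4\theta$, given the earlier itinerary of $y$.

Azuma's inequality now bounds by $e^{-\theta^2u/2}\leq n^{-2}$ the probability that $W$ is visited at least $u/2$ times and yet at most $\theta u$ of these events occur. Summing over $z$, we see that with probability $1-o(1)$ every $z$ has more than $\theta u$ such times. If fewer than $\theta u$ times are unusable, one of them is usable.
\end{proof}

For regular $t$, let $\beta_t$ be the shortest initial segment of $b$ with $V_t(\beta_t)\geq1$. Then $V_t(\beta_t)=1$, and Corollary \ref{C:rules} gives
\begin{equation}\label{eq:two}
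|\alpha_t\cap\beta_t|\geq2.
\end{equation}
Intersections are counted in $X$. They are finite in number, since $a\neq b$ by Corollary \ref{C:rules}(3).

\begin{prop}\label{P:block}
If $t$ is regular, then every subarc $a'$ of $a$ satisfies
$$H_{t+\ell}(a')\geq2G\,\bigl(|a'\cap\beta_t|-1\bigr).$$
\end{prop}

\begin{proof}
Let $\sigma$ be a subarc of $a$ between two consecutive points of $a\cap\beta_t$. We show that $H_{v+1}(\sigma)\geq1$ for some $v\in[t+2,t+u+1]$. This suffices, because then $H_{t+\ell}(\sigma)\geq m^{\ell-u-2}\geq2G$, and different arcs $\sigma$ have disjoint interiors.

Let $\kappa$ be the simple closed curve formed by $\sigma$ and the part of $\beta_t$ between its ends. Let $\gamma$ be the path which follows $\beta_t$ from $y$ to the farther end of $\sigma$, and then follows $\sigma$. It contains $\kappa$. Consider the pairs $(v,i)$ with $v\in[t+2,t+u+1]$ usable and $g^v(y)\in U_i$.

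Suppose that $\f_v(\gamma)$ leaves $R_i$ for one such pair. Then $H_{v+1}(\gamma)\geq2$ or $V_{v-1}(\gamma)\geq2$. One of the two subpaths lies entirely in $\beta_t$ or entirely in $\sigma$. So one of the numbers
$$V_{v-1}(\beta_t),\quad V_{v-1}(\sigma),\quad H_{v+1}(\beta_t),\quad H_{v+1}(\sigma)$$
is positive. The first vanishes, since otherwise $V_t(\beta_t)\geq m\geq2$. The second and third vanish by Corollary \ref{C:rules}(3), since $H_{v-1}(a)>0$ and $V_{v+1}(b)>0$. So the fourth is positive, as required.

Otherwise $\f_v(\kappa)\subset R_i$ for all such pairs, and there is at least one pair. Then $\f_v(\kappa)$ bounds a disc in $R_i$, which contains fewer than half of the marked points. Hence the marked points in this disc form the smaller of the two classes into which $\kappa$ separates the marked points. This class does not depend on $v$. By the second condition of regularity it contains no point other than $y$.

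The class is not empty, because two geodesics do not bound a bigon. So $\kappa$ bounds a disc in $X$ punctured only at $y$. Lift to the upper half-plane, with the cusp $y$ at infinity and its stabilizer generated by $\zeta\mapsto\zeta+1$. The part of $\beta_t$ before $\kappa$ lies in the punctured disc. Therefore a lift of $\sigma$ joins two vertical lifts of $b$ at Euclidean distance $1$. The corresponding lift of $a$ is a semicircle of diameter greater than $1$, so it crosses its own translate. This is impossible, since $a$ is embedded.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $\tau=\lfloor T/k\rfloor$ and $J=\lfloor\tau/\ell\rfloor-2$. Call an index $j\in\{1,\ldots,J\}$ regular if the time $j\ell$ is regular. In that case write $\alpha^j=\alpha_{j\ell}$ and $\beta^j=\beta_{j\ell}$. Let $M$ be the number of irregular indices, and put $\delta'=(5\delta/\theta)^{1/2}$. By Lemma \ref{L:prob} and Markov's inequality,
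\begin{equation}\label{eq:M}
\P(M\leq\delta'J)\geq1-\delta'.
\end{equation}

\emph{Marked intervals.} Suppose that $j$ and $j+1$ are both regular. By Corollary \ref{C:rules}(3) and Proposition \ref{P:block}, every subarc $a'\subset a$ with $|a'\cap\beta^j|\geq2$ satisfies
\begin{equation}\label{eq:gain}
|a'\cap\beta^{j+1}|\geq H_{(j+1)\ell}(a')\geq G\,|a'\cap\beta^j|.
\end{equation}
By \eqref{eq:two} this applies to $a'=a$, so $\beta^j$ is a proper subset of $\beta^{j+1}$. We call $\beta^{j+1}\setminus\beta^j$ a \emph{marked interval} of $b$.

Let $\beta\subset\beta'$ be initial segments of $b$ such that $\beta'\setminus\beta$ contains $r$ pairwise disjoint marked intervals. Applying \eqref{eq:gain} to these intervals in their order along $b$, we obtain
\begin{equation}\label{eq:chain}
|a'\cap\beta|\geq2\quad\Longrightarrow\quad|a'\cap\beta'|\geq2G^r.
\end{equation}

\emph{The counting function.} For an initial segment $\beta$ of $b$, let $\Psi(\beta)$ be the maximal number of pairwise disjoint marked intervals contained in $\beta$. If $j$ and $j+1$ are regular, then
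\begin{equation}\label{eq:up}
\Psi(\beta^{j+1})\geq\Psi(\beta^j)+1.
\end{equation}
We claim that, for large $n$ and any regular indices $j<j'$,
\begin{equation}\label{eq:down}
\Psi(\beta^{j'})\geq\Psi(\beta^j)-C_2(j'-j),\qquad C_2:=1+\frac{4\log L}{\log m}.
\end{equation}
Note that $C_2$ depends on neither $\delta$ nor $n$.

The claim is clear if $\beta^j\subset\beta^{j'}$. Otherwise, suppose that $\beta^j\setminus\beta^{j'}$ contains $r$ disjoint marked intervals. Apply \eqref{eq:two} and \eqref{eq:chain} to $a'=\alpha^{j'}$, and then use Proposition \ref{P:block} and the event $A_{j'\ell}$. We get
$$
2G^r\leq|\alpha^{j'}\cap\beta^j|\leq1+H_{(j+1)\ell}(\alpha^{j'})\leq1+C_1L^{(j'-j)\ell}.
$$
For large $n$ the right hand side is at most $2L^{2(j'-j)\ell}$, while $G\geq m^{\ell/2}$. Thus $r\leq(C_2-1)(j'-j)$. In a disjoint family, at most one interval meets both $\beta^{j'}$ and its complement. This proves \eqref{eq:down}.

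\emph{Conclusion.} Assume that $M\leq\delta'J$ and that $a$ is represented at time $0$ by a path of length at most $C_0$. Let $j$ be the last regular index, so that $j\geq J-M$. There are at least $J-1-2M$ pairs of adjacent regular indices. The differences between the remaining pairs of successive regular indices add up to at most $2M$. Summing \eqref{eq:up} and \eqref{eq:down}, we obtain
$$
\Psi(\beta^j)\geq J-1-(2+2C_2)M=:r.
$$
We may assume that $r\geq1$, by taking $\delta$ small and $J$ large. Apply \eqref{eq:chain} to $a'=a$, starting from the beginning of the first interval of a maximal family. This gives $|a\cap\beta^j|\geq2G^r$. Put $s=(j+1)\ell$. By Proposition \ref{P:block} and Lemma \ref{L:length},
$$
|g^s(c_a)|_{g^s(x)}\geq d_0H_s(a)\geq d_0G^r,\qquad\text{whereas}\qquad|c_a|_x\leq2C_0.
$$
Finally, $0\leq T-ks\leq k(M+3)\ell$. If $K$ is a Lipschitz constant of $f^{-1}$, it follows that
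\begin{multline*}
\log\lambda(f^T;x)\geq\bigl(J-1-(2+2C_2)\delta'J\bigr)(1-2\delta)\,\ell\log m\\
-k(\delta'J+3)\,\ell\log K-\log(2C_0/d_0).
\end{multline*}

Recall that $\log m\geq k(h-\eta)$, that $|T-kJ\ell|\leq3k\ell$, and that $\ell=O(\log n)$ for fixed $\delta$. The constants $k,m,\theta,C_2,K$ were fixed before $\delta$. Choose $\delta$ small and then $N$ large. For $n\geq N$ and $T\geq N\log n$, the last inequality and \eqref{eq:M} show that $E_{n,T}\geq h-2\eta$ with probability at least $1-\eta$.

Since $\eta$ is arbitrary, this and Section \ref{SS:upper} prove \eqref{eq:main}. Letting $T\to\infty$ with $n$ fixed gives the statement about $E_n$.
\qed

\section{A relation with the $L^p$-metric}

Let $S$ be the closed Euclidean disc. The $L^p$-length of an area-preserving isotopy $\{f_t\}$ is $\int\|\dot f_t\|_{L^p}\,dt$, and the $L^p$-distance between two maps is the infimum of the lengths of the isotopies joining them. We use the crossing estimate of \cite{GL} and \cite[Section 3.2]{BK}, keeping track of the number of strands.

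\begin{proof}[Proof of Corollary \ref{C:Lp}]
By H\"older's inequality we may take $p=1$. Let $\{f_t\}$ be an isotopy from the identity to $f^T$, of $L^1$-length $l$. For $x\in\X_n$ and a direction $\vartheta$, let $w(x,\vartheta)$ be the number of triples $(t,i,j)$, with $i<j$, such that $f_t(x_i)-f_t(x_j)$ is parallel to $\vartheta$. The angular velocity of this vector is at most
$$\frac{|\dot f_t(x_i)|+|\dot f_t(x_j)|}{|f_t(x_i)-f_t(x_j)|}.$$
The kernel $|\zeta|^{-1}$ is locally integrable in the plane, and $f_t$ preserves area. Hence the mean of $w$ over $x$ and $\vartheta$ is at most $Cn^2l$.

For almost every $(x,\vartheta)$, projecting along $\vartheta$ writes the braid as a word of length at most $w(x,\vartheta)$ in the Artin generators. Use the basis of the fundamental group of the punctured disc which is dual to the rays leaving the punctures in the direction $\vartheta$. Each Artin generator multiplies word lengths by at most $3$, and a word of length $j$ is represented by a loop of length at most $Cj$.

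Apply Section \ref{SS:all} with $\eta=\min\{h/2,1/2\}$ and $n=\lceil N\log T\rceil$. The loop $c_a$ follows a polygonal path with a bounded number of sides, so its word length is at most $Cn$. By \eqref{eq:loop}, on a set of configurations of measure at least $\frac12$ and for almost every $\vartheta$,
$$c\,e^{hT/2}\leq|f^T(c_a)|_{f^T(x)}\leq Cn\,3^{w(x,\vartheta)}.$$
Therefore $n^2l\geq c'T$ for all large $T$, where $c'>0$ depends only on $f$.
\end{proof}

\section{Comparison with loop coordinates and other comments}\label{S:comments}

\subsection{Loop coordinates}
In \cite{BT} the surface is a disc, and one measures the image of a fixed filling family of simple loops by its intersection number with an axis through the punctures. For fixed $n$, this quantity and $\lambda(f^T;x)$ are both comparable to the largest length of the image of a loop from a finite filling family. The constants depend on the initial and final configurations, and the winding around the boundary contributes at most a factor linear in $T$. Since $f$ preserves $\mu^n$, these factors are subexponential in probability. Thus both definitions give the same limit $E_n$.

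\subsection{The hypotheses}
Smoothness beyond $C^2$ was used only for the upper bound. Ergodicity was used only to find a Bernoulli component $\Omega$ of positive area which meets two of the sets $U_i$ in positive measure. Whenever such a component exists, the lower bound given by that horseshoe holds for all $T\geq N\log n$. In particular, $f$ may have invariant islands.

\subsection{What remains open}
Positive metric entropy is essential in our proofs of Proposition \ref{P:arcs} and Lemma \ref{L:prob}. Suppose that $h>0$ but the area has zero metric entropy. Then Theorem \ref{T:all} gives the conjectured limit for orbits of length up to $e^{n/N}$, but we do not know whether $E_n\to h$, even if $f$ is mixing.

\end{document}
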